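# A short proof of Sütő's ground-state theorem for band-limited pair potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sütő described infinite-volume ground states of pair potentials whose Fourier transform is nonnegative and compactly supported. Such potentials need not be integrable. We give a short, self-contained proof of his theorem. The main observation is that the mean surface energy of a suitable random ball is an average of errors of Gaussian summation, and is therefore negligible. One argument based on this replaces three separate arguments of the original proof and removes one of its hypotheses.

## 1. The theorem

Let $\hat\varphi\in L^1(\mathbb R^d)$ be even, nonnegative, continuous at $0$, and zero for $|k|>K_0$. Put
$$\varphi(r)=(2\pi)^{-d}\int\hat\varphi(k)e^{ik\cdot r}\,dk .$$
Then $\varphi$ is real and even, tends to $0$ at infinity, and has bounded derivatives of all orders. We use the definitions of [2].

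**Energies.** A *configuration* is a multiset in $\mathbb R^d$ with a bounded number of points per unit cube. We identify it with its counting measure. We write $X_\Lambda=X\cap\Lambda$, and $N(R)$ for the number of points of $R$. Infinite sums are defined by Gaussian summation, as in [2, Eq. (9)]. Thus the *field* of $X$ is
$$V_X(r)=\lim_{\varepsilon\downarrow0}V_X^\varepsilon(r),\qquad V_X^\varepsilon(r)=\sum_{x\in X}e^{-\varepsilon|r-x|^2}\varphi(r-x),$$
when the limit exists. For finite $R$, set
$$I(R,X)=\sum_{r\in R}V_X(r),\qquad U(R)=\tfrac12I(R,R)-\tfrac12\varphi(0)N(R),$$
and extend $I$ bilinearly. With $Q_L=[-L/2,L/2]^d$, the density and energy density are
$$\rho(X)=\lim_{L\to\infty}\frac{N(X\cap Q_L)}{L^d},\qquad e(X)=\lim_{L\to\infty}\frac1{2L^d}\sum_{x\in X\cap Q_L}\bigl(V_X(x)-\varphi(0)\bigr).$$
The potential is *strongly tempered* if $\sum_{x\in X}|\varphi(x)|<\infty$ for every configuration $X$.

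**Ground states.** A *move* $\nu=R-A$ removes a finite part $A$ of $X$ and inserts a finite configuration $R$. It changes the particle number by $N(\nu)=N(R)-N(A)$, and it costs
$$\Delta(\nu)=U(R)+I(R,X\setminus A)-U(A)-I(A,X\setminus A).\tag{1}$$
We call $X$ a *ground state configuration* (GSC) if $\Delta(\nu)\ge0$ whenever $N(\nu)=0$. It is a *$\mu$GSC* if $\Delta(\nu)\ge\mu N(\nu)$ for every move.

**Lattices.** For a lattice $B$, let $B^*=\{K:K\cdot B\subset2\pi\mathbb Z\}$. Let $r_B$ and $q_{B^*}$ be the minimal distances of $B$ and $B^*$. A *union* is a configuration $\bigcup_{j=1}^J(B_j+y_j)$, counted with multiplicity. It is *admissible* if every $q_{B_j^*}\ge K_0$, where equality is allowed only if $\hat\varphi$ is continuous at the points of the sphere $|k|=K_0$. Define
$$e_0(\rho)=\tfrac12\rho\,[\rho\hat\varphi(0)-\varphi(0)],\qquad \rho_d=\min_{q_{B^*}\ge K_0}\rho(B),\qquad \rho_d'=\max_{r_B\ge r_0}\rho(B).$$
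Since $\rho(B)\rho(B^*)=(2\pi)^{-d}$, these extrema are attained when $B^*$, respectively $B$, is a densest lattice packing. Finally, put $\gamma_1=2\pi$, $\gamma_2=4\pi/\sqrt3$ and $\gamma_3=\sqrt6\,\pi$.

**Theorem.**

**(i)** Every admissible union $X$ is a $\mu$GSC, hence a GSC, for $\mu=\rho(X)\hat\varphi(0)-\frac12\varphi(0)$, and $e(X)=e_0(\rho(X))$. No union of the same density has smaller energy density. Admissible lattices exist at every density $\rho>\rho_d$, and also at $\rho_d$ when the equality $q_{B^*}=K_0$ is allowed.

**(ii)** Suppose that $\varphi$ is strongly tempered and $X$ is any configuration, or that $X$ is a union whose field exists. If $\rho(X)$ and $e(X)$ exist, $\rho(X)\ge\rho_d$ and $e(X)>e_0(\rho(X))$, then $X$ is not a GSC.

**(iii)** Let $d\le3$ and $0<r_0\le\gamma_d/K_0$. Let $\psi$ be a pair potential with values in $[0,\infty]$ that vanishes for $|r|\ge r_0$. Every admissible lattice with $r_B\ge r_0$ is a GSC and a $\mu$GSC of $\varphi+\psi$, with $\mu$ and $e$ as in (i).

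The lattices with $r_B\ge r_0$ and $q_{B^*}\ge K_0$ have densities in $[\rho_d,\rho_d']$, and both endpoints occur. Every density in this interval occurs if $d\le2$, or if $d=3$ and $r_0K_0\le(1+\sqrt2)\pi$.

This is the theorem of [2], with two points of its wording made explicit. First, the proviso on $q_{B^*}=K_0$ also applies at $\rho_d$ and in (iii). Second, existence "in a density interval" in (iii) does not always mean at every density when $d=3$, as Remark 7 of [2] acknowledges. Section 7 shows that the statement is false without these two qualifications.

## 2. Previous work and what is new

Sütő treated integrable potentials in [1] and the general case in [2]. He credits the absence of metastability for strongly tempered interactions to Sewell and Sinai. For integrable $\varphi$, the bound $e\ge e_0$ is an instance of the linear programming bound of Cohn and Kumar [3]. That bound was extended to arbitrary configurations in [4], and a version for point processes appears in [5]. These bounds do not cover non-integrable $\varphi$ or assertion (ii). I know of no proof of the full theorem other than [2].

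After establishing local stability, [2] uses three separate arguments:

1. A structure-factor formula for unions gives minimality.
2. A comparison in cubes, with tail estimates and a correction of the particle number, gives (ii) for strongly tempered $\varphi$.
3. A second comparison, built from lattice blocks, gives (ii) for the other $\varphi$. It assumes that the lattice sums are also limits of rectangular partial sums [2, Eq. (10)]. The smallness of its surface terms is asserted without an estimate.

Here all three are replaced by Proposition 4, which needs no structure factors, decay rates or matching of particle numbers. The new ingredients are Lemmas 2 and 3. The result is also stronger: the rectangular-summability hypothesis is gone, and the competing unions may have reciprocal vectors at discontinuities of $\hat\varphi$.

I keep three of Sütő's ideas and reprove what is needed: the constant field from Poisson summation, positivity of the quadratic term, and the treatment of $\psi$. Subtracting a background to get the lower bound follows [4]. Averaging over balls of varying radius goes back to Fefferman and de la Llave [6]; see also [7, 8]. The last equality in (5) is Craig's formula [9].

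The proof uses only textbook analysis, including Poisson summation for Schwartz functions, and the existence of densest lattice packings. To identify the endpoints in (iii), we use that the densest lattices for $d=2,3$ are the triangular and fcc lattices (Lagrange, Gauss).

## 3. Fields and local stability

Call $X$ *regular* if $V_X^\varepsilon\to V_X$ uniformly. For each $\varepsilon_0>0$, the functions $V_X^\varepsilon$ with $\varepsilon\ge\varepsilon_0$ are uniformly bounded. So for regular $X$, a single constant bounds $V_X$ and all the $V_X^\varepsilon$.

**Lemma 1.**

(a) A union whose field exists is regular.

(b) An admissible union has the constant field $V_X=\rho(X)\hat\varphi(0)$.

(c) If $\varphi$ is strongly tempered, every configuration is regular.

*Proof.* The Schwartz function $e^{-\varepsilon|r|^2}\varphi(r)$ has Fourier transform $\hat\varphi*G_\varepsilon$, where $G_\varepsilon(k)=(4\pi\varepsilon)^{-d/2}e^{-|k|^2/4\varepsilon}$. For a union, Poisson summation gives
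$$V_X^\varepsilon(r)=\sum_j\rho(B_j)\sum_{K\in B_j^*}(\hat\varphi*G_\varepsilon)(K)\,e^{iK\cdot(r-y_j)}.\tag{2}$$
For $|K|>K_0$ we have
$$0\le(\hat\varphi*G_\varepsilon)(K)\le\|\hat\varphi\|_1(4\pi\varepsilon)^{-d/2}e^{-(|K|-K_0)^2/4\varepsilon},$$
so the sum of these terms tends uniformly to $0$. The remaining terms lie in a fixed finite-dimensional space of bounded functions. In such a space pointwise convergence is uniform, which proves (a).

In the admissible case, $\hat\varphi$ is continuous at each remaining $K$ and vanishes there unless $K=0$. The kernel $G_\varepsilon$ has mass $1$. Outside any neighbourhood of $0$, it tends to $0$ both uniformly and in $L^1$. Hence $(\hat\varphi*G_\varepsilon)(K)\to\hat\varphi(K)$, which proves (b).

For (c), let $m_n$ be the maximum of $|\varphi|$ on $n+Q_1$, for $n\in\mathbb Z^d$. Choosing one maximizer in each cube gives a configuration, so $\sum m_n<\infty$. Thus the field of any $X$ converges absolutely, and
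$$\|V_X-V_X^\varepsilon\|_\infty\le C\sum_nm_n\min\{1,\varepsilon(|n|+\sqrt d)^2\}\longrightarrow0.\qquad\square$$

Expanding (1) gives
$$\Delta(\nu)=I(\nu,X)-\tfrac12\varphi(0)N(\nu)+\tfrac12I(\nu,\nu).\tag{3}$$
Every finitely supported signed measure $\nu$ satisfies
$$I(\nu,\nu)=(2\pi)^{-d}\int\hat\varphi(k)\Bigl|\int e^{ik\cdot x}\,d\nu(x)\Bigr|^2dk\ge0.\tag{4}$$

For an admissible union, Lemma 1(b) now gives $e(X)=e_0(\rho(X))$ and
$$\Delta(\nu)-\mu N(\nu)=\tfrac12I(\nu,\nu)\ge0 .$$
Shrinking a lattice that attains $\rho_d$ produces every larger density, with $q_{B^*}>K_0$. This proves (i), except for minimality.

## 4. Two lemmas

Let $\Lambda$ be a random open ball. Its centre $t$ is uniform in $Q_L$, and its radius $s$ is independent of $t$, with
$$\mathbb P(s>u)=e^{-\varepsilon u^2}\qquad(u\ge0).$$
Given $t$, a point $y$ lies in $\Lambda$ with probability $e^{-\varepsilon|t-y|^2}$. So the mean volume of $\Lambda$ is $v=(\pi/\varepsilon)^{d/2}$.

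For a function $F$ of $\Lambda$, write $\langle F\rangle=\alpha$ if
$$\lim_{\varepsilon\downarrow0}\ \limsup_{L\to\infty}\ \bigl|v^{-1}\mathbb EF-\alpha\bigr|=0 .$$
This mean per unit volume is linear and preserves inequalities.

**Lemma 2 (surface terms vanish).** Let $Y$ be a configuration.

(a) If $g$ is bounded and $L^{-d}\sum_{y\in Y\cap Q_L}g(y)\to\alpha$, then $\bigl\langle\sum_{y\in Y_\Lambda}g(y)\bigr\rangle=\alpha$.

(b) If $X$ is regular, then $\langle I(Y_\Lambda,X\setminus\Lambda)\rangle=0$.

*Proof.* Both functions have the form $F=\sum_{y\in Y_\Lambda}g(y,\Lambda)$ with $|g|\le C(1+s)^d$. Thus
$$\mathbb EF=\mathbb E_s\Bigl[L^{-d}\sum_{y\in Y}\int_{Q_L}1_\Lambda(y)\,g(y,\Lambda)\,dt\Bigr].$$
Replace the range $y\in Y$, $t\in Q_L$ by the range $y\in Y\cap Q_L$, $t\in\mathbb R^d$. For fixed $s$, this affects only the $O(L^{d-1})$ points $y$ within distance $s$ of $\partial Q_L$. Before and after the change, the bracket is bounded by $C'(1+s)^{2d}$ for all $L\ge1$. Dominated convergence gives, as $L\to\infty$,
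$$v^{-1}\mathbb EF=L^{-d}\sum_{y\in Y\cap Q_L}\bar g(y)+o(1),\qquad \bar g(y)=v^{-1}\int_{\mathbb R^d}\mathbb E_s\bigl[1_\Lambda(y)g(y,\Lambda)\bigr]\,dt .$$
In (a) we have $\bar g=g$, and the claim follows.

In (b) we have $g(y,\Lambda)=V_X(y)-\sum_{x\in X_\Lambda}\varphi(y-x)$. A ball contains two points exactly when it contains the one farther from its centre. Hence
$$\bar g(y)=V_X(y)-\sum_{x\in X}h(y-x)\varphi(y-x),\qquad h(z)=v^{-1}\int\min\{e^{-\varepsilon|t|^2},e^{-\varepsilon|t-z|^2}\}\,dt .$$
By symmetry, $h(z)$ is twice the Gaussian measure of a half-space at distance $|z|/2$ from the origin. This does not depend on the dimension, so we compute it in the plane, in polar coordinates:
$$h(z)=\frac{2\varepsilon}\pi\iint_{t_1>|z|/2}e^{-\varepsilon(t_1^2+t_2^2)}\,dt_1\,dt_2=\frac1\pi\int_{-\pi/2}^{\pi/2}e^{-\varepsilon|z|^2/(4\cos^2\theta)}\,d\theta.\tag{5}$$
So $h$ is an average of the Gaussians that define the field. They are all at most $e^{-\varepsilon|z|^2/4}$, so Fubini's theorem applies and gives
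$$\sup_y|\bar g(y)|\le\frac1\pi\int_{-\pi/2}^{\pi/2}\bigl\|V_X-V_X^{\varepsilon/(4\cos^2\theta)}\bigr\|_\infty\,d\theta .$$
By regularity and bounded convergence, the right side tends to $0$ with $\varepsilon$. $\square$

Say that a sequence of moves *recedes* if the number of points removed and inserted stays bounded and all these points tend to infinity.

**Lemma 3 (a chemical potential at infinity).** Let $X$ be an infinite GSC with bounded field. There is $\lambda\in\mathbb R$ such that every receding sequence of moves satisfies
$$\liminf_{j\to\infty}\,\bigl[\Delta(\nu_j)-\lambda N(\nu_j)\bigr]\ge0 .$$

*Proof.* For $n\in\mathbb Z$, let $f(n)=\inf\{\Delta(\nu):N(\nu)=n\}$. Since $X$ is a GSC, $f(0)=0$.

Along a receding sequence, $N$ and $\Delta$ are bounded. Passing to a subsequence, we may assume that $N(\nu_j)=m$ and $\Delta(\nu_j)\to\delta$. For any fixed move $\nu$, the sum $\nu+\nu_j$ is a move when $j$ is large. By (3), and because $\varphi\to0$ at infinity,
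$$\Delta(\nu+\nu_j)=\Delta(\nu)+\Delta(\nu_j)+I(\nu,\nu_j)\longrightarrow\Delta(\nu)+\delta .$$
Therefore
$$f(n+m)\le f(n)+\delta\qquad(n\in\mathbb Z).\tag{6}$$

Applied to the insertion or deletion of one particle, (6) gives $f(n\pm1)\le f(n)+C$. Since $f(0)=0$, it follows that $|f(n)|\le C|n|$. Fix a limit point $\lambda$ of $f(k!)/k!$. This choice does not depend on the sequence of moves.

If $m=0$, then (6) gives $\delta\ge0$. Otherwise take $k\ge|m|$ and iterate (6), from $0$ up to $k!$ if $m>0$, and from $k!$ down to $0$ if $m<0$. In both cases $\delta\ge m f(k!)/k!$. Hence $\delta\ge\lambda m$. $\square$

## 5. Minimality and absence of metastability

**Proposition 4.** Let $X$ be regular, and suppose that $\rho=\rho(X)$ and $e(X)$ exist. Then $e(X)\ge e_0(\rho)$. If $X$ is a GSC and $\rho\ge\rho_d$, then equality holds.

*Proof.* Let $Y$ be an admissible lattice of density $\sigma$. Write $I(X_\Lambda,X_\Lambda)=I(X_\Lambda,X)-I(X_\Lambda,X\setminus\Lambda)$. Lemma 2 gives
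$$\langle N(X_\Lambda)\rangle=\rho,\qquad\langle I(X_\Lambda,X_\Lambda)\rangle=2e(X)+\rho\varphi(0),\qquad\langle U(X_\Lambda)\rangle=e(X).$$
The same formulas hold for $Y$. Since $V_Y=\sigma\hat\varphi(0)$, Lemma 2 also gives
$$\langle I(X_\Lambda,Y_\Lambda)\rangle=\rho\sigma\hat\varphi(0),\qquad\langle I(Y_\Lambda,Y_\Lambda)\rangle=\sigma^2\hat\varphi(0).$$

*Lower bound.* Apply (4) to $\nu=X_\Lambda-(\rho/\sigma)Y_\Lambda$:
$$0\le\langle I(\nu,\nu)\rangle=2e(X)+\rho\varphi(0)-\rho^2\hat\varphi(0)=2\,[e(X)-e_0(\rho)].$$

*Upper bound.* Let $X$ be a GSC with $\rho\ge\rho_d$. It is infinite, so Lemma 3 provides $\lambda$. Consider the move $\nu=Y_\Lambda-X_\Lambda$.

For each fixed radius $s$, Lemma 3 shows that the negative part of $\Delta(\nu)-\lambda N(\nu)$ tends to $0$ as $|t|\to\infty$. This negative part is at most $C(1+s)^{2d}$, so its expectation tends to $0$ as $L\to\infty$. The two $I$ terms in (1) have mean zero by Lemma 2(b). Thus
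$$0\le\langle\Delta(\nu)-\lambda N(\nu)\rangle=e_0(\sigma)-e(X)-\lambda(\sigma-\rho).$$
Admissible lattices exist at every density $\sigma>\rho$. Letting $\sigma\downarrow\rho$ gives $e(X)\le e_0(\rho)$. $\square$

Together with Lemma 1, this proves (ii) and the minimality in (i).

For minimality it is enough that the field of the competing union $X$ exists at the points of $X$, which is all that the definition of $e(X)$ requires. Indeed, the finite-dimensional argument of Lemma 1(a) then gives uniform convergence on $X$, and the lower bound evaluates $V_X$ only there.

## 6. Proof of (iii)

If $r_B\ge r_0$, then $\psi$ vanishes on every pair of distinct points of $B$. Adding $\psi$ therefore leaves $e(B)$ unchanged and can only increase the cost (1) of a move. So the first assertion follows from (i).

The densities lie in $[\rho_d,\rho_d']$ by definition. The product $r_Bq_{B^*}$ is invariant under scaling. If it is at least $r_0K_0$, then both constraints hold as we shrink $B$ from the scale where $q_{B^*}=K_0$ to the scale where $r_B=r_0$.

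The chain and the triangular lattice are densest, are similar to their duals, and have products $\gamma_1$ and $\gamma_2$. This settles $d\le2$.

For $d=3$, let $B_\tau$ be generated by the vectors $(\pm1,\pm1,\pm\tau)$, where $1\le\tau\le\sqrt2$. This is the Bain deformation from bcc ($\tau=1$) to fcc ($\tau=\sqrt2$). The dual lattice consists of the vectors $\pi(n_1,n_2,n_3/\tau)$ with $n\in\mathbb Z^3$ and $n_1+n_2+n_3$ even. Hence
$$(r_{B_\tau}q_{B_\tau^*})^2=\pi^2(2+\tau^2)(1+\tau^{-2})=\pi^2(3+\tau^2+2\tau^{-2})\ge\pi^2(1+\sqrt2)^2 .$$
At both ends the product $r_{B_\tau}q_{B_\tau^*}$ equals $\gamma_3$. So bcc, whose dual is fcc, satisfies both constraints at density $\rho_3$, and fcc satisfies both at density $\rho_3'$.

Now suppose $r_0K_0\le(1+\sqrt2)\pi$. Start from bcc at density $\rho_3$ and shrink it until $r_B=r_0$. Then increase $\tau$, rescaling to keep $r_B=r_0$. Both constraints hold throughout, and the density passes continuously from $\rho_3$ to $\rho_3'$. The theorem is proved. $\blacksquare$

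If the relevant bound on $r_0K_0$ is strict, these paths have $q_{B^*}>K_0$ except at their starting point. Their other lattices are then admissible for every $\hat\varphi$.

## 7. The two qualifications are necessary

This section is not used in the proof.

**The proviso on equality.** Take $d=1$, $K_0=2\pi$, $\hat\varphi=1_{[-2\pi,2\pi]}$, $\psi=0$ and $B=\mathbb Z$. Then $q_{B^*}=K_0$ and $\rho(B)=\rho_1=1$. The field exists by (2). Since $\varphi(r)=\sin(2\pi r)/(\pi r)$, we have $e(\mathbb Z)=0>-\frac12=e_0(1)$. By (ii), $\mathbb Z$ is not a GSC.

**Intermediate densities.** For $d\le3$, every lattice satisfies $r_Bq_{B^*}\le\gamma_d$. For $d=3$, equality holds only for bcc and fcc. This is a known result of Bergé and Martinet [10], which [2] derives by a case analysis. Here is a shorter derivation.

By the theorem of Selling and Voronoi [11], a lattice of dimension $d\le3$ has a basis $v_1,\dots,v_d$ such that, with $v_0=-\sum_{i\ge1}v_i$, the numbers $p_{ij}=-v_i\cdot v_j$ are nonnegative for $i\ne j$. Define nonzero vectors $k_{ij}\in B^*$ by $k_{ij}\cdot v_l=2\pi(\delta_{il}-\delta_{jl})$. For $x=\sum x_iv_i$,
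$$|x|^2=\sum_{i<j}p_{ij}(x_i-x_j)^2=(2\pi)^{-2}\sum_{i<j}p_{ij}(k_{ij}\cdot x)^2 .$$
Take the trace and use $|v_i|^2=\sum_{j\ne i}p_{ij}$:
$$4\pi^2d=\sum_{i<j}p_{ij}|k_{ij}|^2\ge\frac{q_{B^*}^2}2\sum_{i=0}^d|v_i|^2\ge\frac{d+1}2\,q_{B^*}^2r_B^2 .$$
Thus $r_Bq_{B^*}\le2\pi\sqrt{2d/(d+1)}=\gamma_d$.

Suppose that $d=3$ and equality holds. Then the $|v_i|$ are all equal, and $|k_{ij}|=q_{B^*}$ whenever $p_{ij}>0$. Equal lengths make $v_0+v_1$, $v_0+v_2$ and $v_0+v_3$ orthogonal. Using these as axes and relabelling, we have
$$v_0=(a,b,c),\quad v_1=(a,-b,-c),\quad v_2=(-a,b,-c),\quad v_3=(-a,-b,c),$$
with $0<a\le b\le c$. Here $p_{01}=b^2+c^2-a^2$ and $|k_{01}|^2=\pi^2(b^{-2}+c^{-2})$, and cyclically for the indices $02$ and $03$. Since $p_{01},p_{02}>0$, we get $a=b$. Then either $p_{03}=0$, giving $c=\sqrt2\,a$ (fcc), or $|k_{03}|=|k_{01}|$, giving $c=a$ (bcc).

So at $r_0K_0=\gamma_3$ only the two endpoint densities occur in (iii). By Mahler's theorem, the lattices of a fixed density with $r_B\ge c_0>0$ form a compact set. Each of these intermediate densities is therefore still missed when $r_0K_0$ is slightly below $\gamma_3$. This corrects the side claim in Remark 7 of [2] that other lattices fill the gap whenever $r_0K_0<\gamma_3$.
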